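# The Alexander module of an arbitrary link at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cimasoni computed the Alexander module over $\mathbb C[t^{\pm1}]$ of the link at infinity of a regular affine plane curve. We compute it for every reduced curve, and over $\mathbb Z[t^{\pm1}]$ up to a finite kernel and cokernel. The free part and the $\mathbb Z$-torsion are determined exactly. Irregular curves can have additional Jordan blocks, and one block at the primitive $k$-th roots of unity cancels precisely when the equation $f$ satisfies a suitable identity $fh^k=Q(g)$. The proof rests on a formula valid for every graph multilink, with no hypothesis on fibredness or twists.

## 1. Introduction

Put $\Lambda=\mathbb Z[t^{\pm1}]$. Let $f\in\mathbb C[x,y]$ be reduced and nonconstant. The link at infinity of $C=f^{-1}(0)$ is its intersection with a large sphere. The Alexander module of this link is the first homology of the infinite cyclic cover of its exterior.

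**Known results.** Eisenbud and Neumann [EN, Theorem 14.1] computed the Alexander module over $\mathbb C[t^{\pm1}]$ of a fibred graph multilink with uniform twists. From this, Cimasoni [C2] obtained the module over $\mathbb C[t^{\pm1}]$ of the link at infinity of a *regular* fibre of a polynomial. Borodzik and Némethi [BN] related the real Seifert form of that regular link to the spectrum at infinity. The topology of irregular links at infinity is studied in [NL, NN].

For graph links that need not be fibred, there are computations of the Alexander polynomial [EN], of twisted Betti numbers [ACM], and of signatures and nullities [O]. Cimasoni's thesis [C1] treats the rank under splicing, Seifert multilinks and certain graph multilinks; here I rely on its abstract and on the account in [C2]. Satellite formulas for multivariable higher Alexander polynomials appear in [AM]. I know of no formula for the module of a general irregular link at infinity, or of a general graph multilink.

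**What is new.** Theorem A removes the regularity hypothesis from Cimasoni's theorem and works over $\mathbb Z$. Theorem B does the same for the fibredness and twist hypotheses of Eisenbud and Neumann. In particular it gives the formula over $\mathbb Q[t^{\pm1}]$ for all fibred graph multilinks that [C2] notes is missing. No novelty is claimed for the rank alone.

Write $A\approx A'$ if there is a $\Lambda$-homomorphism $A\to A'$ with finite kernel and cokernel. Then $A$ and $A'$ are isomorphic over $\mathbb Q[t^{\pm1}]$ and have the same higher Alexander polynomials in $\Lambda$. Let $\Phi_k$ be the $k$-th cyclotomic polynomial.

In our normal form, $\approx$ cannot be replaced by $\cong$. For $f=x^3-y^4$ the module is $\Lambda/(\Phi_6\Phi_{12})$, whereas $\Lambda/(\Phi_6)\oplus\Lambda/(\Phi_{12})$ is not cyclic. We do not classify this remaining finite ambiguity.

## 2. Statements

### 2.1. Plumbing trees

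Let $\Gamma$ be a finite tree with vertex set $W=V\sqcup\mathcal A$, where $V\ne\emptyset$. The elements of $\mathcal A$ are leaves, called arrowheads, and each $v\in V$ carries an integer $e_v$. Plumb circle bundles over spheres with Euler numbers $e_v$, and remove a neighbourhood of one fibre for each arrowhead. The resulting manifold $M=M_\Gamma$ has Mumford's presentation (see [ACM])
$$\pi_1M=\Big\langle x_w\ (w\in W)\ \Big|\ [x_v,x_w]\ (v\sim w),\quad x_v^{e_v}\prod_{w\sim v}x_w\ (v\in V)\Big\rangle .\tag{1}$$
Here $\sim$ denotes adjacency, and the neighbours of each vertex are ordered arbitrarily.

Fix a nonzero homomorphism $m:\pi_1M\to\mathbb Z$. It is given by multiplicities $m_w=m(x_w)$ with
$$e_vm_v+\sum_{w\sim v}m_w=0\qquad(v\in V).\tag{2}$$
The Alexander module is $A=H_1(M;\Lambda)$, where $x_w$ acts by $t^{m_w}$. Every graph multilink in a homology sphere whose multiplicities are not all zero arises in this way [EN, Chapter V].

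Let $d_{vw}=\gcd(m_v,m_w)$ for an edge $vw$. Let $d_w\ge0$ be the gcd of the multiplicities of $w$ and its neighbours.

A **wall** is a vertex $w\in W$ with $m_w=0$ and $d_w\neq0$. The set of walls is $\mathcal D$. A **region** is a connected component $Y$ of the subgraph on $\{w\in W:m_w\ne0\}$. It is **closed** if it contains no arrowhead.

Put $d_Y=\gcd(m_w:w\in Y)$, and let $\delta_w$ be the valency of $w$ *in $Y$*. Set $j_Y=2$ if $Y$ is closed and $j_Y=1$ otherwise. Define
$$\Delta_Y=(t^{d_Y}-1)^{j_Y}\prod_{v\in Y\cap V}(t^{|m_v|}-1)^{\delta_v-2},\qquad 
\Delta'_Y=(t^{d_Y}-1)\,\frac{\prod_{\text{edges }vw\text{ of }Y}(t^{d_{vw}}-1)}{\prod_{w\in Y}(t^{d_w}-1)},$$
except that $\Delta_Y=\Delta'_Y=1$ when $Y$ is a single arrowhead.

### 2.2. Links at infinity

Choose a smooth projective compactification $X=\mathbb C^2\sqcup D$ such that $f$ extends to a morphism $X\to\mathbb P^1$ and $D\cup\overline C$ has simple normal crossings near $D$. We use the following standard facts.

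The curve $D=\bigcup_{v\in V}D_v$ is a tree of rational curves. Its components form a basis of $\operatorname{Pic}X=H^2(X;\mathbb Z)$, which is unimodular of signature $(1,|V|-1)$. Let $\Gamma$ be its dual tree, with $e_v=D_v^2$ and one arrowhead for each branch of $C$ at infinity. Then $M_\Gamma$ is the exterior of the link at infinity. The linking number class is given by $m_v=\operatorname{ord}_{D_v}f$, and by $m_w=1$ on arrowheads.

The walls are the *dicritical* components, those $D_v$ on which $f$ is nonconstant. For a wall $v$, the restriction $f|_{D_v}$ is a polynomial in one variable, and $d_v$ is the gcd of the multiplicities of its roots (§5.1). Let $n_v$ be its number of distinct roots.

Consider the components of $D$ on which $f$ is a constant in $\mathbb C^*$ and which are joined to $D_v$ through such components. Let $q_v$ be the absolute value of the determinant of their intersection matrix, with $q_v=1$ if there are none. Put
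$$\theta_v=\frac{t^{d_v}-1}{t-1},\qquad \Theta=\prod_{v\in\mathcal D}\theta_v .$$
Finally, let $\mathcal E$ be the set of integers $k\ge2$ for which there are $g,h\in\mathbb C[x,y]$ and $0\ne Q\in\mathbb C[T]$ with
$$fh^k=Q(g),\qquad k\mid\deg Q,\qquad f,g\text{ algebraically independent}.\tag{3}$$

**Theorem A.** *Let $f$ be any reduced nonconstant polynomial, and let $A$ be the Alexander module of the link at infinity of $C=f^{-1}(0)$. Put $r=\sum_{v\in\mathcal D}(n_v-1)$.*

*(a) We have*
$$A\approx\Lambda^r\oplus\bigoplus_{v\in\mathcal D}\Lambda/(q_v)\oplus\bigoplus_{k\ge1}\Big[(\Lambda/\Phi_k)^{a_k}\oplus(\Lambda/\Phi_k^2)^{b_k}\Big],$$
*where*
$$\prod_k\Phi_k^{a_k+2b_k}=(t-1)^{|\mathcal D|-1}\,\Theta^2\prod_Y\Delta_Y,\qquad 
\prod_k\Phi_k^{b_k}=\frac{\Theta\,\prod_Y\Delta'_Y}{\prod_{k\in\mathcal E}\Phi_k}.$$

*(b) Every $k\in\mathcal E$ divides $d_v$ for some $v\in\mathcal D$. If $C$ is connected, then $\mathcal E=\emptyset$.*

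*(c) There is an isomorphism $A\cong\Lambda^r\oplus\operatorname{Tors}_\Lambda A$. The $\mathbb Z$-torsion submodule of $A$ is isomorphic to $\bigoplus_{v\in\mathcal D}\Lambda/(q_v)$. The quotient of $\operatorname{Tors}_\Lambda A$ by it is a free abelian group of finite rank.*

For a general fibre, $X$ can be chosen so that the regions are the polar fibre and single arrowheads. Then $d_v=1$ for all walls, so $\Theta=1$ and $\mathcal E=\emptyset$. Part (a) tensored with $\mathbb C$ is then Cimasoni's theorem in plumbing notation. His $n$ and $d_i$ are our $|\mathcal D|$ and $n_v$.

### 2.3. Arbitrary graph multilinks

Return to a general pair $(\Gamma,m)$. Introduce symbols $D_w$ for $w\in W$. For $v\in V$ and $w\in W$, let $D_v\cdot D_w$ be $e_v$ if $v=w$, be $1$ if $v\sim w$, and be $0$ otherwise. A *divisor* is a rational combination of the $D_v$ with $v\in V$.

Put $F_Y=\sum_{w\in Y}m_wD_w$. For $k\ge0$ put
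$$W_k=\{w\in W:k\mid d_w\},\qquad V_k=W_k\cap V,\qquad \mathcal D_k=W_k\cap\mathcal D .$$
Thus $W_0=\{w:d_w=0\}$. Define three spaces of divisors, the first for $k\ge 0$ and the others for $k\ge1$.

- $N_k$ consists of the $\zeta$ supported on $V_k$ with $\zeta\cdot D_w=0$ for all $w\in W_k$.
- $N'_k$ consists of the $\zeta$ supported on $V_0\cup(\mathcal D_k\cap V)$ with $\zeta\cdot D_w=0$ for all $w\in W_0$, and $\zeta\cdot F_Y=0$ whenever $k\mid d_Y$.
- $L_k=N_0\oplus\bigoplus\mathbb QF_Y$, the sum being over the closed regions with $k\mid d_Y$.

Elements of $L_k$ are supported on $V_k$, and by (2) they are orthogonal to $D_w$ for every $w\notin\mathcal D$. Hence the map
$$\lambda_k:L_k\to\mathbb Q^{\mathcal D_k},\qquad\zeta\mapsto(\zeta\cdot D_w)_w$$
has kernel $L_k\cap N_k$. Put
$$\sigma_k=\dim\operatorname{coker}\lambda_k,\qquad\rho_k=\dim N'_k/N_0,\qquad\varepsilon_k=\dim N_k/(L_k\cap N_k).$$
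These numbers vanish unless $k$ divides a nonzero multiplicity. Let $G$ be the cokernel of the map $\mathbb Z^{V_0}\to\mathbb Z^{W_0}$ with matrix $(D_v\cdot D_w)$.

**Theorem B.** *For every plumbing tree and every $m\neq0$,*
$$A\approx\Lambda^r\oplus(\operatorname{Tors}G\otimes\Lambda)\oplus\bigoplus_{k\ge1}\Big[(\Lambda/\Phi_k)^{a_k}\oplus(\Lambda/\Phi_k^2)^{b_k}\Big],$$
*where $r=\#\{\text{regions}\}-|\mathcal D\cap V|+\operatorname{rk}G-1$ and*
$$\prod_k\Phi_k^{a_k+2b_k}=\prod_Y\Delta_Y\prod_k\Phi_k^{\sigma_k+\rho_k},\qquad 
\prod_k\Phi_k^{b_k}=\prod_Y\Delta'_Y\prod_k\Phi_k^{\rho_k-\varepsilon_k}.$$

The use of the intersection matrix on $V_k$ parallels the use of "inner unramified components" in [AFG]. Fox matrices of plumbing graphs are used in [ACM].

## 3. An integral filtration

Put $\tau_w=t^{m_w}-1$. Fox calculus applied to (1) presents $\widehat A=H_1(M,\mathrm{pt};\Lambda)$ as $\Lambda^W/\mathcal R$. Here $\Lambda^W$ has basis $(z_w)$, and $\mathcal R$ is generated by
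$$\mathbf r_{vw}=\tau_vz_w-\tau_wz_v\quad(v\sim w),\qquad \mathbf r_v=\sum_wu_{vw}z_w\quad(v\in V).$$
The Fox derivatives $u_{vw}$ vanish unless $w=v$ or $w\sim v$. They have three further properties.

- **(F1)** If $w\sim v$, then $u_{vw}$ is a power of $t$.
- **(F2)** $u_{vw}\equiv D_v\cdot D_w$ modulo $t^{d_v}-1$.
- **(F3)** $\sum_wu_{vw}\tau_w=0$.

The map $\widehat A\to\Lambda$, $z_w\mapsto\tau_w$, has kernel $A$, and its image is a nonzero principal ideal. So $\widehat A\cong A\oplus\Lambda$.

We will use the **tree principle**: an antisymmetric function on the oriented edges of a finite forest vanishes if its sum over the edges leaving each vertex is zero. This follows by removing leaves.

**Lemma 1.** *Let $R$ be a commutative $\Lambda$-algebra, and let $U\subset W$ contain every $w$ with $\tau_w\neq0$ in $R$. Suppose that elements $\zeta_v\in R$, for $v\in V\setminus U$, satisfy*
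$$\sum_{v\in V\setminus U}\ \sum_{w\in U'}\zeta_vu_{vw}\tau_w=0$$
*for each connected component $U'$ of $U$. Then $\zeta_v\tau_w=0$ whenever $v\in V\setminus U$ and $w\sim v$.*

*Proof.* Contract each $U'$ to a point and keep only the edges from $V\setminus U$ to $U$. This gives a forest. Label the edge from $v$ to $w$ by $\zeta_vu_{vw}\tau_w$. The labels sum to zero at each $U'$ by hypothesis, and at each $v$ by (F3). Apply the tree principle and (F1). ∎

A region $Y$ that is not a single arrowhead is itself a plumbing tree, and $m|_Y$ satisfies (2). Let $A_Y$ be its Alexander module. Put $A_Y=0$ if $Y$ is a single arrowhead. Let $\mathcal R_Y\subset\Lambda^Y\oplus\Lambda^{\mathcal D}$ be generated by the $\mathbf r_v$ and $\mathbf r_{vw}$ with $v\in Y$.

**Lemma 2.** *(a) $A_Y$ is a free abelian group of finite rank, on which $t$ has characteristic polynomial $\Delta_Y$.*

*(b) Let $vw$ range over the edges with $v\in Y$ and $w\in\mathcal D$. Then $\mathcal R_Y\cap\Lambda^{\mathcal D}$ is generated by the elements $\tau_vz_w$ and, if $Y$ is closed, one further element*
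$$\beta_Y=\sum_{vw}\eta_{vw}\,\frac{\tau_v}{t^{d_Y}-1}\,z_w,\qquad\eta_{vw}\in\Lambda^\times .$$

*Proof.* Both claims are immediate for a single arrowhead, so exclude that case.

(a) The class $m$ is nonzero on the circle fibre of every piece of $M_Y$. On each piece, represent it by a map to $S^1$ that is linear on the circle fibres and on the boundary tori. These maps can be chosen to glue, and they give a fibration $M_Y\to S^1$.

Its fibre $\mathcal F$ is a compact oriented surface with $d_Y$ components, permuted cyclically by the monodromy. They are closed if $Y$ is closed, and otherwise all have boundary. We have $H_*(M_Y;\Lambda)=H_*(\mathcal F)$.

The piece of $v$ contributes $(t^{|m_v|}-1)^{\delta_v-2}$ to the alternating product of the characteristic polynomials, and each torus contributes $1$. This is A'Campo's formula; see [EN, §11]. Taking account of $H_0(\mathcal F)$ and $H_2(\mathcal F)$ gives $\Delta_Y$.

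(b) Let $Y^+$ be $Y$ with the adjacent walls added as arrowheads. Its Fox relation module is $\mathcal R_Y$. The manifold $M_{Y^+}$ is obtained from $M_Y$ by drilling out, for each edge $vw$, a circle fibre of the piece $v$ with meridian $x_w$. The sequence of the pair reads
$$H_2(\mathcal F)\to\bigoplus_{vw}\Lambda/(\tau_v)\to H_1(M_{Y^+};\Lambda)\subset\Lambda^{Y^+}/\mathcal R_Y ,$$
and the generator indexed by $vw$ maps to $z_w$.

If $Y$ is not closed, then $H_2(\mathcal F)=0$. If $Y$ is closed, then $H_2(\mathcal F)$ is generated over $\Lambda$ by one component $\mathcal F_0$. The drilled circle lifts to $|m_v|$ lines, each meeting $\mathcal F$ once and with the same sign. Those meeting $\mathcal F_0$ form one orbit of $t^{d_Y}$. So $[\mathcal F_0]$ maps to an element of the form $\beta_Y$. ∎

Define a surjection $\pi:\Lambda^W\to\bigoplus_Y\Lambda c_Y\oplus\Lambda^{W_0}$ by
$$\pi z_w=\frac{\tau_w}{t^{d_Y}-1}c_Y\quad(w\in Y),\qquad\pi z_w=0\quad(w\in\mathcal D),\qquad\pi z_w=z_w\quad(w\in W_0).$$
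Let $J$ be the cokernel of
$$\partial:\Lambda^{V_0\cup(\mathcal D\cap V)}\to\bigoplus_Y\Lambda c_Y\oplus\Lambda^{W_0},\qquad\partial\zeta=\sum_v\zeta_v\,\pi\mathbf r_v .$$
Multiply the coefficient of $c_Y$ by $t^{d_Y}-1$, and apply Lemma 1 with $U$ the union of the regions. This shows, over any commutative $\Lambda$-algebra:

> $(*)$ If $\partial\zeta$ has no $c_Y$-terms, then $\zeta_v\tau_w=0$ for all $v\in\mathcal D\cap V$ and $w\sim v$.

**Proposition 3.** *There are exact sequences*
$$0\to K\to\widehat A\to J\to0,\qquad 0\to S\to K\to\bigoplus_YA_Y\to0 .$$
*Here $S\subset\widehat A$ is generated by the $z_w$ with $w\in\mathcal D$. A complete set of relations for $S$ is*
$$(t^{d_w}-1)z_w,\qquad\beta_Y\ \ (Y\text{ closed}),\qquad\sum_{w\in\mathcal D}(\zeta\cdot D_w)z_w\ \ (\zeta\in N_0\cap\mathbb Z^V).$$
*In particular $K$ is a torsion module. Moreover $\ker\partial=\Lambda\otimes(N_0\cap\mathbb Z^V)$.*

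*Proof.* If $\partial\zeta=0$, then $\zeta$ is supported on $V_0$ by $(*)$. For $v\in V_0$, (F2) gives $\mathbf r_v=\sum_w(D_v\cdot D_w)z_w$. This proves the last assertion.

We have
$$\mathcal R=\sum_Y\mathcal R_Y+\sum_{v\in V,\ m_v=0}\Lambda\mathbf r_v,$$
and $\pi$ kills each $\mathcal R_Y$ by its definition and (F3). Thus $\pi$ induces a surjection $\widehat A\to J$ with kernel $K=\ker\pi/(\mathcal R\cap\ker\pi)$. By the description of $\ker\partial$, the module $\mathcal R\cap\ker\pi$ is generated by the $\mathcal R_Y$ and the listed relations of the third kind.

Now
$$\ker\pi=\Lambda^{\mathcal D}\oplus\bigoplus_Y\ker(\Lambda^Y\xrightarrow{\ \tau\ }\Lambda).$$
Setting $z_w=0$ for $w\in\mathcal D$ turns $\mathcal R_Y$ into the Fox relation module of $Y$. So $K/S=\bigoplus A_Y$.

Since the regions are disjoint, $(\sum_Y\mathcal R_Y)\cap\Lambda^{\mathcal D}=\sum_Y(\mathcal R_Y\cap\Lambda^{\mathcal D})$. For a wall $w$, the $\tau_v$ with $v\sim w$ generate the ideal $(t^{d_w}-1)$. Lemma 2(b) now gives the presentation of $S$. ∎

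## 4. Proof of Theorem B

By [B, Chapter VII, §4], a finitely generated $\Lambda$-module $A$ maps pseudo-isomorphically to the sum of its bidual and of modules $\Lambda/\mathfrak p^n$, with $\mathfrak p$ prime of height one. The latter summands are read off from the localizations $A_{\mathfrak p}$. Finitely generated pseudo-null $\Lambda$-modules are finite. The bidual is projective because $\Lambda$ is regular of dimension two, and finitely generated projective $\Lambda$-modules are free [S]. It therefore suffices to compute $A_{\mathfrak p}$ for each $\mathfrak p$ of height one.

Put $R=\Lambda_{\mathfrak p}$, with residue field $\kappa$.

**Step 0: noncyclotomic primes.** Suppose $\mathfrak p$ is not of the form $(\Phi_k)$. This includes the ideals generated by prime numbers. Every $t^n-1$ with $n\ne0$ is then a unit of $R$, so $K_{\mathfrak p}=0$.

By $(*)$ over $\kappa$, the $c_Y$-parts of the elements $\pi\mathbf r_v$, for $v\in\mathcal D\cap V$, are independent. Hence these elements and the $z_w$ with $w\in W_0$ extend to a basis over $R$. It follows that
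$$\widehat A_{\mathfrak p}\cong R^{\#\{\text{regions}\}-|\mathcal D\cap V|}\oplus(G\otimes R).$$
This gives the rank $r$ and the required localization.

From now on $\mathfrak p=(s)$ with $s=\Phi_k$. Then $t^n-1$ is a unit if $k\nmid n$, and a uniformizer if $k\mid n\neq0$. Write $\operatorname{ord}$ for the valuation of $R$.

**Step 1: $\operatorname{Tors}J_{\mathfrak p}\cong\kappa^{\rho_k}$.** Suppose $\partial\zeta\equiv0\pmod{s^2}$. Every wall has a neighbour $w$ with $\operatorname{ord}\tau_w\le1$. So $(*)$ over $R/s^2$ shows that $\zeta_v\equiv0\pmod s$ on the walls. Hence $\zeta\bmod s$ lies in $N_0\otimes\kappa$, which is the reduction of $\ker\partial$.

By the Smith normal form, no nonzero elementary divisor of $\partial$ is divisible by $s^2$. Thus $\operatorname{Tors}J_{\mathfrak p}$ is a $\kappa$-vector space of dimension $\dim\ker(\partial\otimes\kappa)-\dim N_0$.

By $(*)$ over $\kappa$, elements of $\ker(\partial\otimes\kappa)$ vanish on the walls outside $\mathcal D_k$. For $v\in V_0\cup(\mathcal D_k\cap V)$, (F2) gives
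$$\pi\mathbf r_v\equiv\sum_{w\in W_0}(D_v\cdot D_w)z_w+\sum_{Y:\,k\mid d_Y}\frac{D_v\cdot F_Y}{d_Y}\,c_Y\pmod s .$$
Therefore $\ker(\partial\otimes\kappa)=N'_k\otimes\kappa$.

**Step 2: $S_{\mathfrak p}\cong\kappa^{\sigma_k}$.** The relations of the first kind in Proposition 3 reduce $R^{\mathcal D}$ to $\kappa^{\mathcal D_k}$. If $k\nmid d_Y$, then $\beta_Y$ vanishes there.

Let $Y$ be closed with $k\mid d_Y$. Modulo $s$, the generators $\mathbf r_{vw}$ of $\mathcal R_Y$ vanish and the generators $\mathbf r_v$ become $\sum_w(D_v\cdot D_w)z_w$. Hence
$$\beta_Y\equiv\sum_w(\xi\cdot D_w)z_w$$
for some $\xi\in\kappa^Y$, and $\xi\cdot D_w=0$ for $w\in Y$.

By (2), the tree principle applies to the function $m_v\xi_w-m_w\xi_v$ on the edges of $Y$. So $\xi$ is a multiple of $F_Y$. The coefficients $\eta_{vw}m_v/d_Y$ of $\beta_Y$ are nonzero in $\kappa$. Thus $\beta_Y$ and $\sum_w(F_Y\cdot D_w)z_w$ span the same subspace modulo $s$.

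It follows that $S_{\mathfrak p}=\kappa\otimes\operatorname{coker}\lambda_k$. Since $K$ is torsion, Steps 1 and 2 and Lemma 2(a) give
$$\operatorname{length}\operatorname{Tors}A_{\mathfrak p}=\sum_Y\operatorname{ord}\Delta_Y+\sigma_k+\rho_k .\tag{4}$$

**Step 3: $s^2$ kills $\operatorname{Tors}A_{\mathfrak p}$.** Cut $M$ along the tori $T_j$ of the edges $vw$ with $v,w\in V$ and $d_{vw}\ne0$. The modules $H_*(T_j;R)$ are killed by $s$. Each resulting piece $M_i$ is given by a plumbing tree with a nonzero class, of one of two types.

In the first type there is a single non-arrowhead vertex $v$, and $m_v\neq0$. Then $x_v$ is central, so $\tau_v$ kills $H_1(M_i;R)$, and hence so does $s$.

In the second type all non-arrowhead vertices have multiplicity zero. Then all regions are single arrowheads, so all $A_Y$ vanish. Each $v\in\mathcal D_k\cap V$ is adjacent to such a region with $k\mid d_Y$, and $\zeta\cdot F_Y=0$ forces $\zeta_v=0$. So $\rho_k=0$ for this piece. By Proposition 3 and Steps 1 and 2, $s$ kills $\operatorname{Tors}H_1(M_i;R)$.

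Now use the Mayer–Vietoris sequence
$$\bigoplus H_1(T_j;R)\to\bigoplus H_1(M_i;R)\to A_{\mathfrak p}\to\bigoplus H_0(T_j;R).$$
If $\alpha\in A_{\mathfrak p}$ is torsion, then $s\alpha$ lifts to the second term. The lift is torsion because the first term is torsion. So $s$ kills the lift, and $s^2\alpha=0$.

We may therefore write $A_{\mathfrak p}\cong R^r\oplus(R/s)^{a_k}\oplus(R/s^2)^{b_k}$, and (4) computes $a_k+2b_k$.

**Step 4: the number of blocks.** We compute $\dim\widehat A\otimes\kappa=r+1+a_k+b_k$. Let $U=\{w\in W:k\nmid m_w\}$. Let $B=\{v\in V:k\mid m_v\}\setminus V_k$ be the set of vertices of $V\setminus U$ adjacent to $U$.

Over $\kappa$, the edge relations say that $z_w=\tau_wc_{U'}$ on each component $U'$ of $U$, for a new generator $c_{U'}$, and that $z_w=0$ for $w\notin U\cup W_k$. They leave free generators $c_{U'}$ and $z_w$ $(w\in W_k)$. The vertex relations are of three kinds.

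- For $v\in U$, the relation $\mathbf r_v$ becomes trivial by (F3).
- For $v\in V_k$, it becomes $\sum_{w\in W_k}(D_v\cdot D_w)z_w$. These relations have rank $|V_k|-\dim N_k$.
- For $v\in B$, the $c_{U'}$-parts of the relations are independent by Lemma 1.

Writing $h_0$ for the number of connected components, we obtain
$$r+1+a_k+b_k=h_0(U)-\#\{v\in V:k\mid m_v\}+|W_k|+\dim N_k .$$
Since $\operatorname{rk}G=|W_0|-|V_0|+\dim N_0$, Step 0 gives
$$r+1=\#\{\text{regions}\}-\#\{v\in V:m_v=0\}+|W_0|+\dim N_0 .$$
Subtracting yields $a_k+b_k=\sum_Y\gamma_Y+|\mathcal D_k|+\dim N_k-\dim N_0$, where
$$\gamma_Y=h_0(U\cap Y)-1-\#\{v\in Y\cap V:k\mid m_v\}+|Y\cap W_k| .$$
Counting vertices and edges of the forest $U\cap Y$ gives
$$h_0(U\cap Y)-1=\sum_{w\in Y,\ k\mid m_w}(\delta_w-1)-\#\{\text{edges }vw\text{ of }Y:k\mid d_{vw}\}.$$
Hence $\gamma_Y=\operatorname{ord}(\Delta_Y/\Delta'_Y)-1$ if $Y$ is closed and $k\mid d_Y$. In all other cases $\gamma_Y=\operatorname{ord}(\Delta_Y/\Delta'_Y)$. Therefore
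$$\begin{aligned}a_k+b_k&=\sum_Y\operatorname{ord}(\Delta_Y/\Delta'_Y)+|\mathcal D_k|+\dim N_k-\dim L_k\\&=\sum_Y\operatorname{ord}(\Delta_Y/\Delta'_Y)+\sigma_k+\varepsilon_k .\end{aligned}$$
Subtracting this from (4) gives $b_k=\sum_Y\operatorname{ord}\Delta'_Y+\rho_k-\varepsilon_k$. ∎

## 5. Proof of Theorem A

We will use the following elementary fact twice.

> $(\dagger)$ If $\varphi\in\mathbb C[T]$ is nonconstant and $c\ne c'$, then $\varphi-c$ or $\varphi-c'$ has a simple root.

Otherwise $\varphi'$ would have at least $\frac12\deg\varphi+\frac12\deg\varphi$ roots, counted with multiplicity.

### 5.1. The shape of the tree

Let $f=P\circ f_0$ be the Stein factorization. Since $X$ is rational, $f_0$ maps to $\mathbb P^1$. Since $\mathbb C^2$ has no nonconstant units, $f_0(\mathbb C^2)$ omits at most one point. So we may take $P$ and $f_0$ to be polynomials, with $f_0(\mathbb C^2)=\mathbb C$. Thus $f^{-1}(\infty)$ is connected, and each connected component of any other fibre of $f$ meets $\mathbb C^2$. We deduce four facts.

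**(i)** The vertices of negative multiplicity form one closed region $Y_\infty$. Write $F_\infty=F_{Y_\infty}$ and $d_\infty=d_{Y_\infty}$. Every other region $Y$ contains an arrowhead, since otherwise it would give a connected component of $f^{-1}(0)$ inside $D$. So $d_Y=1$ for these regions.

**(ii)** If $m_v=0$, then $f|_{D_v}$ has order $m_w$ at the point corresponding to a neighbour $w$, and it has no other zeros or poles. So the walls are the dicritical components, and each is adjacent to $Y_\infty$. As $\Gamma$ is a tree, the restriction of $f$ to a wall has exactly one pole.

For the same reason, each region $Y\ne Y_\infty$ and each connected component of $V_0$ is adjacent to exactly one wall. In particular there are $1+\sum n_v$ regions.

**(iii)** The set $W_0=V_0$ consists of the components on which $f$ is a constant in $\mathbb C^*$. They form proper parts of fibres of $f_0$. By Zariski's lemma, their intersection matrix is negative definite. Hence $N_0=0$, the group $G$ is finite, and the rank in Theorem B is $\sum(n_v-1)$.

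**(iv)** *Either $d_\infty=1$, or $d_v=1$ for every wall $v$.*

Indeed, $f_0^{-1}(\infty)$ is a tree of spheres, so it has a simply connected neighbourhood. If the divisor $f_0^*(\infty)$ were divisible by $n>1$, then $f_0$ would have a meromorphic $n$-th root there, and nearby fibres would be disconnected. So $d_\infty=\deg P$. The roots of $P$ are simple because $f$ is reduced. If $\deg P\geq2$, then $(\dagger)$ shows that $P(f_0|_{D_v})$ has a simple root, so $d_v=1$.

We can now evaluate $\sigma_k$ and $\rho_k$. By (iii), any choice of coefficients on the walls extends uniquely over $V_0$ to a divisor orthogonal to all $D_w$ with $w\in V_0$.

For $k\ge2$, either no region has $k\mid d_Y$, or $\mathcal D_k=\emptyset$, by (i) and (iv). Hence
$$\sigma_k=\rho_k=|\mathcal D_k|\qquad(k\geq2).\tag{5}$$

For $k=1$, the map $\lambda_1$ is injective on $L_1=\mathbb QF_\infty$. Each wall has an adjacent region that is adjacent to no other wall, so $N'_1=0$. Unimodularity gives $N_1=0$. Hence
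$$\sigma_1=|\mathcal D|-1,\qquad\rho_1=\varepsilon_1=0 .\tag{6}$$

### 5.2. The cancellation term

The next proof constructs a fibration from disjoint homologous divisors, an idea I take from Totaro [T]. His theorem needs three divisors; simple connectivity lets us use two. Related links between twisted cohomology and pencils appear in [ACL].

**Proposition 4.** *For $k\ge2$, we have $\varepsilon_k=1$ if $k\in\mathcal E$, and $\varepsilon_k=0$ otherwise.*

*Proof.* The space $N_k$ is totally isotropic, so $\dim N_k\le1$ by the Hodge index theorem. Also $L_k\subset\mathbb QF_\infty$, and $F_\infty\in N_k$ implies $F_\infty\in L_k$. Two nonzero isotropic classes are orthogonal exactly when they are proportional. So $\varepsilon_k\leq1$, and
$$\varepsilon_k=1\iff\text{there is }Z\in N_k\text{ with }Z\cdot F_\infty\neq0 .\tag{7}$$

*Suppose such a $Z$ exists.* After a change of sign, it has a positive coefficient. Let $Z'$ be the part of $Z$ on one connected component of the set of vertices with positive coefficient. Then $Z'\cdot Z=0$ and $Z'\cdot(Z-Z')\le0$, so $Z'^2\ge0$. By the Hodge index theorem, $Z'$ is proportional to $Z$. We may therefore assume that $Z$ is integral and effective, with connected support.

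Every component of $\operatorname{div}f$ meeting $Z$ has multiplicity divisible by $k$, because $Z$ is supported on $V_k$. So $f$ has a meromorphic $k$-th root on a small simply connected neighbourhood $\Omega$ of the support of $Z$.

Let $\widetilde X$ be a resolution of the normalization of $X$ in $\mathbb C(x,y)(f^{1/k})$. This extension has degree $k$, since $f$ is reduced. We may assume that the preimage of $\Omega$ consists of $k$ disjoint copies $\Omega_i$, containing copies $Z_i$ of $Z$.

We have $Z_1^2=Z_2^2=Z_1\cdot Z_2=0$. Moreover $Z_1$ and $Z_2$ have the same positive intersection number with the pullback of an ample class. By the Hodge index theorem they have the same real cohomology class. So $\mathcal O(Z_1-Z_2)$ has a flat Hermitian metric, and it is holomorphically trivial on the simply connected set $\Omega_1$. Hence $Z$ is the divisor of a holomorphic function on $\Omega$.

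On a smaller neighbourhood of $Z$, this function is proper over a small disc. A nearby fibre is a compact curve disjoint from $Z$ and homologous to it. Since $\operatorname{Pic}X=H^2(X;\mathbb Z)$, the two are linearly equivalent. They define a morphism $X\to\mathbb P^1$ with polar divisor $Z$, which is a polynomial on $\mathbb C^2$.

Stein factorization now gives a polynomial $g:X\to\mathbb P^1$ with connected fibres and polar divisor proportional to $Z$. As $Z\cdot F_\infty\ne0$, the polynomials $f$ and $g$ are algebraically independent.

Choose a finite set $\Sigma\subset\mathbb C$ such that $g$ is a smooth fibration over $\mathbb C\setminus\Sigma$, and no component of $\operatorname{div}f$ lies in a fibre over $\mathbb C\setminus\Sigma$. The components of $\operatorname{div}f$ not contained in fibres of $g$ meet $Z$, so their multiplicities are divisible by $k$. Thus the monodromy of $f^{1/k}$ is a character
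$$\pi_1\big(g^{-1}(\mathbb C\setminus\Sigma)\big)\to\mathbb Z/k .$$

This character is trivial on loops in $\Omega$, and $\Omega$ contains all fibres over large values. By the homotopy sequence of the fibration, it comes from a character of $\pi_1(\mathbb C\setminus\Sigma)$ that is trivial on a large circle. The latter is the monodromy of $Q^{1/k}$ for some
$$Q=\prod_{c\in\Sigma}(T-c)^{j_c},\qquad j_c\ge0,\qquad k\mid\deg Q .$$
So $Q(g)/f$ has a single-valued, hence rational, $k$-th root $h$. Since $f$ is reduced and $k\ge2$, the function $h$ has no poles in $\mathbb C^2$. This proves (3).

*Conversely, suppose (3) holds.* Let $X'\to X$ be a shortest sequence of blow-ups at infinity that makes $g$ a morphism. Work with the tree of $X'$, and let $Z$ be the polar divisor of $g$. Near $Z$ we have
$$\operatorname{div}f=-(\deg Q)Z-k\operatorname{div}h\equiv0\pmod k .$$
So $Z$ is supported on $V_k$.

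Let $D_v$ be a component at infinity on which $g$ is nonconstant. It meets $Z$, so $k\mid m_v$. Since $f$ is not a $k$-th power and $k\mid\deg Q$, the polynomial $Q$ has at least two roots whose multiplicities are not divisible by $k$.

The function $g|_{D_v}$ has a single pole, because $Z$ is connected and the dual graph is a tree. By $(\dagger)$, $Q(g)|_{D_v}$ has a zero of order not divisible by $k$. As $\operatorname{div}Q(g)\equiv\operatorname{div}f\pmod k$, the vertex $v$ has a neighbour $w$ with $k\nmid m_w$. By (2) it has a second such neighbour. It also has a neighbour in $Z$. Hence $v\notin V_k$, and $v$ has valency at least three.

If $X'\neq X$, then $g$ is nonconstant on the last exceptional curve, whose valency is at most two. This is impossible, so $X'=X$. We have shown that $g$ is constant on $D_v$ for every $v\in V_k=W_k$, so $Z\in N_k$. Algebraic independence gives $Z\cdot F_\infty\neq0$, and (7) applies. ∎

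*Proof of (b).* If $\mathcal D_k=\emptyset$, then $f$ is constant on every $D_v$ with $v\in V_k$. So $Z\cdot F_\infty=0$ for all $Z\in N_k$, and $k\notin\mathcal E$ by (7).

Now let $k\in\mathcal E$. By Stein factorization, we may assume that $g$ in (3) has connected general fibre. Then no $g-c$ is a proper power. If $c$ is a root of $Q$ whose multiplicity is not divisible by $k$, unique factorization in (3) shows that $g-c$ has a factor in common with $f$. There are at least two such roots, and $g$ takes only finitely many values on $C$. So $C$ is disconnected. ∎

### 5.3. The integral structure

For a wall $v$, put $\ell_v=-F_\infty\cdot D_v/d_\infty$. The divisors $D_w$ $(w\in V_0)$ and $F_\infty/d_\infty$ form a basis of a direct summand of $\mathbb Z^V$. By unimodularity, so do their images under $\zeta\mapsto\sum_{w\in V}(\zeta\cdot D_w)z_w$. These images are the $\mathbf r_w$ $(w\in V_0)$ and $-\sum\ell_vz_v$. Therefore
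$$H=\mathbb Z^{\mathcal D\cup V_0}/(\mathbf r_w:w\in V_0)$$
is free abelian, and $\sum\ell_vz_v$ is primitive in $H$.

By (ii) and (iii), $H=\bigoplus_{v\in\mathcal D}H_v$, where $H_v$ has rank one and $H_v/\mathbb Zz_v$ has order $q_v$. So we can write $H_v=\mathbb Zy_v$, with
$$z_v=q_vy_v,\qquad G\cong\bigoplus_v\mathbb Z/q_v,\qquad\gcd_v(\ell_vq_v)=1 .\tag{8}$$

*Proof of (a).* We have $\prod_{k\ge2}\Phi_k^{|\mathcal D_k|}=\Theta$. Substitute (iii), (5), (6), (8) and Proposition 4 into Theorem B. ∎

*Proof of (c).* Let $S^+\subset\widehat A$ be generated by the $z_w$ with $w\in\mathcal D\cup V_0$. By $(*)$, an element of $\Lambda^{\mathcal D\cup V_0}$ that vanishes in $J$ lies in $\Lambda^{\mathcal D}+\sum_{w\in V_0}\Lambda\mathbf r_w$. So $S^+\cap K=S$. Proposition 3 and (8) then give
$$S^+=E/\Lambda\beta_{Y_\infty},\qquad E=\bigoplus_{v\in\mathcal D}\Lambda y_v\big/\big(q_v(t^{d_v}-1)y_v\big),$$
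together with an exact sequence
$$0\to\bigoplus_YA_Y\to\widehat A/S^+\to\overline J\to0 .\tag{9}$$
Here $\overline J$ is the quotient of $\bigoplus\Lambda c_Y$ by the $c_Y$-parts $\overline{\mathbf r}_v$ of the elements $\pi\mathbf r_v$, for $v\in\mathcal D$.

By (i), the coefficients of $\overline{\mathbf r}_v$ on the regions other than $Y_\infty$ generate the ideal $(\theta_v)$. By (iv), its coefficient on $Y_\infty$ also lies in this ideal. Write $\overline{\mathbf r}_v=\theta_vc'_v$. Distinct walls share no adjacent region other than $Y_\infty$, so there are linear forms dual to the $c'_v$. Hence $\overline J$ is the direct sum of $\bigoplus_v\Lambda/(\theta_v)$ and a projective module.

The modules $S^+$ and $A_Y$ are torsion. So $\widehat A/\operatorname{Tors}_\Lambda\widehat A$ is projective, and its summand $A/\operatorname{Tors}_\Lambda A$ is free. This gives the splitting $A\cong\Lambda^r\oplus\operatorname{Tors}_\Lambda A$.

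By (9), the module $(\operatorname{Tors}_\Lambda A)/S^+$ is an extension of $\bigoplus\Lambda/(\theta_v)$ by $\bigoplus A_Y$. It is therefore free abelian of finite rank.

It remains to analyse $S^+$. The submodule $E_0\subset E$ generated by the elements $(t^{d_v}-1)y_v$ is isomorphic to $\bigoplus\Lambda/(q_v)$. The quotient $E/E_0=\bigoplus\Lambda/(t^{d_v}-1)$ is free abelian of finite rank. In both cases of (iv), $d_v$ divides $\ell_v$, and Lemma 2(b) gives
$$\beta_{Y_\infty}=\sum_v\pm\frac{\ell_v}{d_v}\,q_v\theta_vy_v\quad\text{in }E .$$
This element is fixed by $t$, so $\Lambda\beta_{Y_\infty}=\mathbb Z\beta_{Y_\infty}$. By (8), its image in $E/E_0$ is primitive. Hence $E_0$ injects into $S^+$, and $S^+/E_0$ is free abelian of finite rank.

Thus $(\operatorname{Tors}_\Lambda A)/E_0$ is free abelian of finite rank, and $E_0$ is the $\mathbb Z$-torsion submodule of $A$. ∎

## 6. An example with cancellation

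Let
$$f=y\,\big(x^2(x-1)^2y-1\big).$$
Start from $\mathbb P^1\times\mathbb P^1$, and blow up four times over each of $(0,\infty)$, $(1,\infty)$ and $(\infty,0)$, following $\overline C$. Label each vertex by $(m_v;e_v)$. The tree contains the chain
$$(-2;-4)-(-4;-1)-(-2;-2)-(0;-2)-(2;-2)-(4;-1),$$
whose first vertex is the line $y=\infty$ and whose last vertex carries two arrowheads. Attached to its first vertex are two copies of the chain
$$(-2;-2)-(-1;-2)-(0;-1).$$
Each copy has an extra leaf $(-1;-2)$ at its first vertex and an arrowhead at its last vertex.

There are three walls, with $d_v=2,1,1$ and $n_v=q_v=1$. So $r=0$ and $\Theta=t+1$. The region $Y_\infty$ has $\Delta_Y=(t+1)^2$ and $\Delta'_Y=t+1$. The only other region that is not a single arrowhead has $\Delta_Y=(t-1)(t^2+1)$ and $\Delta'_Y=1$.

With $h=x(x-1)$ and $g=h^2y$, we have $fh^2=g(g-1)$. So $\mathcal E=\{2\}$, and Theorem A gives
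$$A\approx\big(\Lambda/(t-1)\big)^3\oplus\Lambda/(t^2+1)\oplus\big(\Lambda/(t+1)\big)^2\oplus\Lambda/\big((t+1)^2\big).$$
Without the factor indexed by $\mathcal E$, the formula would give two Jordan blocks of size two instead of one.
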